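\documentclass[aps,prb,onecolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\mathop{\rm Re}}

\begin{document}

\title{Counting flat bands in fractal-like geometry at arbitrary flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the flat bands of the two-dimensional lattices whose unit cell is a Sierpinski gasket (SPG) of generation $\ell$, for all generations, hopping ratios and staggered fluxes. In zero flux we prove the formula proposed by Pal and Saha for equal hoppings. For $\ell\ge2$, their formula for unequal hoppings holds except at $2^\ell-2$ explicit ratios, where further flat bands appear. With flux we establish a sharp dichotomy. If the flux through the elementary triangles is a multiple of $\pi$, only $O(2^\ell)$ bands disperse. At \emph{every} other flux at least $c\,3^\ell-3$ bands disperse, where $c>0$ is an absolute constant. For generic hopping ratio, the limiting fraction of flat bands is given by an explicit series, and it exceeds any given positive level at only finitely many fluxes per period. Finally, we give a compact state that can test the corrected count in photonic waveguides.
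\end{abstract}

\maketitle

\section{Introduction}

Flat bands (FBs) are of wide interest because their large degeneracy makes a lattice very sensitive to interactions and disorder~\cite{leykam}. In tight-binding models they come from destructive interference, which confines eigenstates to finitely many sites. The Kagome lattice is a standard example~\cite{bergman}. Its FB survives a breathing distortion~\cite{essafi} and special staggered fluxes~\cite{green}.

Pal and Saha~\cite{pal} replaced the Kagome unit cell by a Sierpinski gasket (SPG) of generation $\ell$, which has $\mathcal N_\ell=(3^{\ell+1}+3)/2$ sites. From the first few generations they inferred that the number of dispersive bands in zero flux is
\begin{equation}
\mathcal D_\ell=3\cdot2^{\ell-1}\quad(\gamma=t),\qquad
\mathcal D_\ell=3\cdot2^{\ell-1}+1\quad(\gamma\neq t),
\label{eq:PS}
\end{equation}
where $t$ and $\gamma$ are the intra- and inter-cell hoppings. They also examined selected fluxes for $\ell=1$. The $\ell=1$ lattice has since been realized in photonics~\cite{xie,hanafi}, and related SPG ribbons~\cite{nandy} and honeycomb variants~\cite{biswas} have been studied. We know of no proof of Eq.~\eqref{eq:PS}, and of no count for general $\ell$ in a flux.

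More is known about an isolated gasket. Decimation solves it in zero flux~\cite{domany,rammal,fukushima}. The magnetic recursion goes back to Alexander~\cite{alexander}, and Wang reported that a field lifts the degeneracy of the localized states~\cite{wang}. Chen and Guo~\cite{chen} obtained the spectrum in closed form for fluxes $0$ and $\pi$, and recursively otherwise. Sabot~\cite{sabot} related the states that vanish at the corners to the indeterminacy points of the decimation map. For real self-similar operators he proved that such states either exhaust the density of states or are absent for generic parameters. These results do not bound the total weight of such states at a prescribed flux.

Let $\Phi_+$ be the flux through the elementary up triangles of the cell, and $\Phi_-$ the flux through the triangles that join the cells. We obtain three results.

(I) Equations~\eqref{eq:mult} and \eqref{eq:nu} give the FB multiplicity at every energy, for all parameters. The count has a closed form whenever $\Phi_+\in\pi\Z$. In zero flux it reads
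\begin{equation}
\mathcal D_\ell=3\cdot2^{\ell-1}+1-\big|\{-2\gamma/t,\,4\gamma/t\}\cap Z_\ell\big|,
\label{eq:zero}
\end{equation}
where $Z_\ell$ is the explicit set of $2^{\ell-1}$ numbers in Eq.~\eqref{eq:Z}.

(II) There is an absolute constant $c>0$ such that, for all $\ell\ge1$, $\gamma\ne0$ and $\Phi_-$,
\begin{equation}
\mathcal D_\ell\le5\cdot2^{\ell-1}+1\quad(\Phi_+\in\pi\Z),\qquad
\mathcal D_\ell\ge c\,3^\ell-3\quad(\Phi_+\notin\pi\Z).
\label{eq:dich}
\end{equation}
Thus the fraction of FBs tends to one if and only if $\Phi_+\in\pi\Z$.

(III) Fix $\Phi_+\notin\pi\Z$ and $\Phi_-$. For all but countably many $\gamma/t$, the number of FBs is
\begin{equation}
\mathcal F_\ell=f(\Phi_+)\,\mathcal N_\ell+O\big((5/2)^\ell\big).
\label{eq:asym}
\end{equation}
The $\pi$-periodic function $f$, given in Eq.~\eqref{eq:f}, vanishes outside a countable dense set. For each $\delta>0$ it exceeds $\delta$ at only finitely many fluxes per period.

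Result (II) is the main one. Its proof compares the degree growth of the decimation map with its number of preimages, an idea familiar from the dynamics of rational maps~\cite{bfj,matsuzawa}. It also uses an auxiliary polynomial, as in Diophantine counting~\cite{bp}. All steps are derived below.

Section~\ref{model} defines the model and derives the counting formula. Section~\ref{noflux} evaluates it in zero flux, and Sec.~\ref{flux} proves (II) and (III). Section~\ref{expt} describes a possible experimental test, and Sec.~\ref{concl} concludes.

\section{The model}
\label{model}

The generation-$n$ SPG has $3^n$ elementary up triangles and three corners $A_0,A_1,A_2$, labeled anticlockwise. Its Hamiltonian $h_n$ has zero on-site energies and the element $te^{i\Phi_+/3}$ along each anticlockwise bond of an elementary up triangle. Cells of generation $\ell\ge1$ are joined at their corners by down triangles, as in Ref.~\cite{pal}. The hoppings $t,\gamma$ are real and nonzero, and we set $t=1$. The Bloch Hamiltonian is
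\begin{equation}
\mathcal H(\bm k)=h_\ell+\Big(\gamma e^{i\Phi_-/3}\sum_{r=0}^2z_r|A_r\rangle\langle A_{r+1}|+{\rm h.c.}\Big),
\end{equation}
with $(z_0,z_1,z_2)=(e^{i(k_x+k_y)},e^{-2ik_x},e^{i(k_x-k_y)})$. The indices $r$ and $j$ are read modulo 3. The number of FBs at energy $E$ is $\mathcal F_\ell(E)=\min_{\bm k}\dim\ker[\mathcal H(\bm k)-E]$. We put $\mathcal F_\ell=\sum_E\mathcal F_\ell(E)$ and $\mathcal D_\ell=\mathcal N_\ell-\mathcal F_\ell$.

\vspace{2mm}
{\it Corner functions ---} Let $\omega=e^{2\pi i/3}$ and $v_j=3^{-1/2}\sum_r\omega^{jr}|A_r\rangle$. The $120^\circ$ rotation commutes with $h_n$, so the three spaces $\mathcal V_j={\rm span}\{v_j,h_nv_j,h_n^2v_j,\dots\}$ are orthogonal. Write $d_j=\dim\mathcal V_j$ and $V_n=d_0+d_1+d_2$.

The orthogonal complement of these spaces is spanned by the eigenstates of $h_n$ that vanish on all three corners. We call them \emph{internal states}. Let $\nu_n(E)$ be their number at energy $E$, and let $\chi_n(E)$ be the determinant of $h_n-E$ on their span. Their total number is $\mathcal N_n-V_n$.

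In the Lanczos basis of $\mathcal V_j$, the matrix $h_n$ is tridiagonal with nonzero off-diagonal elements. Hence
\begin{equation}
\mu_j(E)\equiv\frac1{\langle v_j|(h_n-E)^{-1}|v_j\rangle}=\frac{p_j(E)}{q_j(E)}
=-E+{\rm const}+\sum_{\alpha=1}^{d_j-1}\frac{c_\alpha}{E-e_\alpha},\qquad c_\alpha>0.
\label{eq:herglotz}
\end{equation}
Here $p_j$ and $q_j$ are the determinants of $h_n-E$ on $\mathcal V_j$ and on $\mathcal V_j\ominus v_j$. They are coprime, and the $e_\alpha$ are real and distinct. For real $g$, the polynomial $p_j+gq_j$ has $d_j$ simple real zeros, located where $\mu_j=-g$. We also use
\begin{equation}
m_j=\mu_j+E/2=a+b\,\omega^j+\tilde b\,\omega^{-j},\qquad a=\tfrac13(m_0+m_1+m_2),
\end{equation}
where $\tilde b=b^*$ for real $E$. By Eq.~\eqref{eq:herglotz}, every positive combination of the $m_j$ has simple poles with positive residues, and has negative slope elsewhere on the real axis. We write $m^{(n)}=(m_0,m_1,m_2)$ when the generation matters.

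\vspace{2mm}
{\it Flat band multiplicity ---} Eliminating the non-corner sites from $h_n-E$ produces the determinant factor $\Delta_n=\chi_nq_0q_1q_2$. What remains is a circulant $3\times3$ matrix with eigenvalues $\mu_j$, diagonal element $\mu=a-E/2$ and anticlockwise element $b$. With the inter-cell term added, its determinant is
\[
\mu^3-\mu\sum_r|b+\gamma e^{i\Phi_-/3}z_r|^2+2\re\prod_r(b+\gamma e^{i\Phi_-/3}z_r).
\]
Since $z_0z_1z_2=1$, this is an affine function of $S=z_0+z_1+z_2$ and $S^*$. It is therefore fixed by its values at the three momenta with $z_0=z_1=z_2=\omega^r$. At these momenta the matrix is circulant, and we obtain
\begin{equation}
\det[\mathcal H(\bm k)-E]=\chi_\ell\sum_{r}\frac{3+2\re(\omega^{-r}S)}{9}\prod_j(p_j+g_{j+r}q_j),\qquad
g_j=2\gamma\cos\frac{\Phi_-+2\pi j}{3}.
\end{equation}
The smallest order of vanishing at $E$ is thus attained at one of the three momenta, which gives
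\begin{equation}
\mathcal F_\ell(E)=\nu_\ell(E)+X_\ell(E),\qquad
X_\ell(E)=\min_r\#\{j:\mu_j(E)=-g_{j+r}\}.
\label{eq:mult}
\end{equation}
In particular, $\mathcal D_\ell=V_\ell-\sum_EX_\ell(E)$.

\vspace{2mm}
{\it Decimation ---} Generation $n+1$ consists of three copies of generation $n$. They meet at three sites $B_r$, with $B_r$ opposite to $A_r$. After the interior of each copy is eliminated, $B_r$ has diagonal element $2a$ and $A_r$ has $a-E/2$. On amplitudes proportional to $\omega^{-jr}$, the $6\times6$ matrix reduces to
\[
\begin{pmatrix}a-E/2&\sigma_j\\ \sigma_j&2a+\sigma_j\end{pmatrix},\qquad\sigma_j=m_j-a .
\]
Eliminating the $B_r$ gives $\Delta_{n+1}=\Delta_n^3\prod_j(a+m_j)$ and $m^{(n+1)}_{-j}=T_j(m^{(n)})$, where
\begin{equation}
T_j=a-\frac{\sigma_j^2}{2a+\sigma_j}=\frac{m_j(3a-m_j)}{a+m_j},\qquad
\frac1{T_j}=\frac1{3m_j}+\frac4{3(m_{j+1}+m_{j+2})}.
\label{eq:T}
\end{equation}
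This is a form of the recursion in Refs.~\cite{alexander,chen,sabot}. The starting point is $m^{(0)}_j=-E/2+2\cos[(\Phi_++2\pi j)/3]$.

The last form in Eq.~\eqref{eq:T} holds at \emph{every} real $E$ if we set $1/0=\infty$, $1/\infty=0$, and any sum containing $\infty$ equal to $\infty$. Indeed, the residues being added always have the same sign, so poles cannot cancel. The map $T$ commutes with permutations and with rescaling. It takes the forms
\begin{align}
&T(\infty,x,y)=\big(\tfrac34(x+y),3x,3y\big);\qquad T(m)=-m\quad(a=0);\label{eq:special}\\
&T_j(m)=a\,\varphi(u_j),\quad\varphi(u)=5-2u-\frac2u,\quad u_j=\frac{a+m_j}{2a},\quad\sum_ju_j=3\quad(a\ne0,\infty).\label{eq:u}
\end{align}
For finite $m$, we have $T_j=\infty$ exactly when $a+m_j=0$ and $m_j\neq0$. It follows by induction that at most two of the $m_j^{(n)}(E)$ are infinite.

\vspace{2mm}
{\it Counting the internal states ---} Call a triple \emph{trapped} if, up to order, it has one of the following forms with $x$ finite, and give it the weight $w$ shown:
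\begin{equation}
(0,x,-x),\ x\neq0\quad(w=1);\qquad(x,\infty,\infty)\quad(w=1);\qquad(0,0,0)\quad(w=3).
\end{equation}
All other triples have $w=0$. By Eq.~\eqref{eq:T}, $T$ preserves each of the three forms.

Let $P_n$ be the number of infinite entries of $m^{(n)}(E)$. Then $\Delta_n$ vanishes at $E$ to order $\nu_n(E)+P_n$, and therefore
\[
\nu_{n+1}(E)-3\nu_n(E)=3P_n-P_{n+1}+\sum_j{\rm ord}_E(a+m_j).
\]
For $P_n=0$ the right side is $\#\{j:m_j=a=0\}$. For $P_n=1$ it is $3-0-3=0$, and for $P_n=2$ it is $6-2-3=1$. In every case it equals the weight of $m^{(n)}(E)$.

Let $\tau(E)$ be the first generation at which $m^{(n)}(E)$ is trapped, with $\tau=\infty$ if there is none, and let $w(E)$ be the weight at that generation. Since $\nu_0=0$,
\begin{equation}
\nu_\ell(E)=w(E)\,\frac{3^{\ell-\tau(E)}-1}{2}\quad\text{if }\tau(E)<\ell,\qquad\nu_\ell(E)=0\quad\text{otherwise}.
\label{eq:nu}
\end{equation}
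Summing the recursion over $E$ and using $\mathcal N_{n+1}=3\mathcal N_n-3$, we find
\begin{equation}
V_{n+1}=3V_n-L_n,\qquad L_n=3+\sum_{\tau(E)\le n}w(E),\qquad V_0=3.
\label{eq:V}
\end{equation}

\vspace{2mm}
{\it Flat bands that depend on the coupling ---} Adding $2\pi$ to $\Phi_+$ or $\Phi_-$ only relabels the $m_j$ or the $g_j$ cyclically. Adding $3\pi$ reverses the sign of $t$ or $\gamma$. A flux in $\pi\Z$ can therefore be reduced to zero, and there are two cases for $X_\ell$.

(A) If $\Phi_-\notin\pi\Z$, the $g_j$ are distinct, so each $j$ in Eq.~\eqref{eq:mult} is counted for at most one $r$. Thus $X_\ell(E)\le1$, with equality exactly when $j\mapsto r$ is a permutation of $\Z_3$. This means that, for some $r$, either $\mu_j=-g_r$ for all $j$, or $\mu_j=-g_{r-j}$ for all $j$.

(B) If $\Phi_-=0$, then $(g_0,g_1,g_2)=(2\gamma,-\gamma,-\gamma)$. Let $n_\gamma(E)$ be the number of $j$ with $\mu_j(E)=\gamma$. If $n_\gamma\ge1$, then $X_\ell=n_\gamma-1$. If $n_\gamma=0$, then $X_\ell=1$ when all $\mu_j=-2\gamma$, and $X_\ell=0$ otherwise.

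In both cases we need the following fact:
\begin{equation}
\mu_0=\mu_1=\mu_2\neq\infty\quad\Longleftrightarrow\quad m=(0,0,0),\ \text{ and then }\mu_j=-E/2.
\label{eq:equal}
\end{equation}
To see this, suppose that $T(m)=(x,x,x)$ with $x\neq0,\infty$. The forms in Eq.~\eqref{eq:special} cannot produce such a triple. In Eq.~\eqref{eq:u}, unequal $u_j$ would have to be $(u,1/u,1/u)$ with $u+2/u=3$ and $u\ne1$. This gives $u=2$ and $x=0$. So the $m_j$ are themselves equal and nonzero. Repeating the argument leads to $m^{(0)}$, whose entries are never all equal. This proves Eq.~\eqref{eq:equal}.

\section{Flat bands in zero flux}
\label{noflux}

For $\Phi_+=0$ we have $m_1=m_2$ in every generation, and $m^{(0)}=-\frac12(E-4,E+2,E+2)$. If $m\propto(x-4,x+2,x+2)$, Eq.~\eqref{eq:T} gives $T_0=m_0(x+2)/(x-2)$ and $T_1=m_1(x-1)/(x+1)$. The new triple has the same form, with $x$ replaced by the familiar polynomial $R(x)=x^2-3x$~\cite{domany,rammal,fukushima}. Put $x_0=E$ and $x_{n+1}=R(x_n)$. Using $x_{n+1}+2=(x_n-1)(x_n-2)$, we get
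\begin{equation}
m_0^{(\ell)}=\frac{(4-E)(E+2)}{2(x_{\ell-1}-2)}\prod_{n=0}^{\ell-2}(x_n-1),\qquad
m_1^{(\ell)}=-\frac{E+2}{2}\prod_{n=0}^{\ell-1}\frac{x_n-1}{x_n+1}.
\label{eq:explicit}
\end{equation}
Under $R$ we have $1,2\mapsto-2\mapsto10\mapsto70\mapsto\cdots$ and $-1\mapsto4\mapsto4$. An orbit therefore meets $\{-1,1,2\}$ at most once, and never if it starts at $-2$ or $4$. Hence no factor cancels in Eq.~\eqref{eq:explicit}, and
\[
d_0=2^{\ell-1}+1,\qquad d_1=d_2=2^\ell,\qquad V_\ell=5\cdot2^{\ell-1}+1.
\]
This proves the first half of Eq.~\eqref{eq:dich}. The triple $m^{(\ell)}$ vanishes exactly on the set of $2^{\ell-1}$ real energies
\begin{equation}
Z_\ell=\{-2\}\cup\{E:\ x_n=1\text{ for some }0\le n\le\ell-2\}.
\label{eq:Z}
\end{equation}

From Eq.~\eqref{eq:explicit} we read off $(\tau,w)=(1,3)$ at $E=-2$, $(n+2,3)$ where $x_n=1$, and $(n+1,1)$ where $x_n=-1$. No other energy is trapped. For $0\le n\le\ell-2$, Eq.~\eqref{eq:nu} then gives the known degeneracies of the gasket,
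\begin{equation}
\nu_\ell(-2)=\frac{3^\ell-3}{2},\qquad
\nu_\ell\big|_{x_n=1}=\frac{3^{\ell-n-1}-3}{2},\qquad
\nu_\ell\big|_{x_n=-1}=\frac{3^{\ell-n-1}-1}{2}.
\label{eq:deg}
\end{equation}

Now let $\Phi_-=0$ as well. By (B), there is one further FB at each of the $2^\ell$ distinct real solutions of $\mu_1=\gamma$, that is, of
\begin{equation}
(E+2)\prod_{n=0}^{\ell-1}(x_n-1)+(E+2\gamma)\prod_{n=0}^{\ell-1}(x_n+1)=0.
\label{eq:poly}
\end{equation}
By (B) and Eq.~\eqref{eq:equal}, there is one more at $E=-2\gamma$ if $-2\gamma\in Z_\ell$, and one more at $E=4\gamma$ if $4\gamma\in Z_\ell$. There are no others. This proves Eq.~\eqref{eq:zero}, and it lists all FB energies with their multiplicities.

\vspace{2mm}
{\it Equal intra and inter-cell hopping ---} For $\gamma=1$ we have $-2\in Z_\ell$ and $4\notin Z_\ell$, so $\mathcal D_\ell=3\cdot2^{\ell-1}$ for all $\ell$. For example, at $\ell=2$ there are five FBs at $E=-2$, one at $E=-1$, and three at the roots of $E^3-3E^2+1$. This agrees with Ref.~\cite{pal}.

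\vspace{2mm}
{\it Unequal intra and inter-cell hopping ---} The second formula in Eq.~\eqref{eq:PS} holds if and only if $\gamma$ lies in neither $-Z_\ell/2$ nor $Z_\ell/4$. To count the exceptions, note that $x_n-1$ is a monic integer polynomial in $E$ with constant term $-1$. Every element of $Z_\ell$ other than $-2$ is therefore an algebraic unit, and a unit cannot be twice an algebraic integer. So $-2\gamma$ and $4\gamma$ both lie in $Z_\ell$ only when $\gamma=-1/2$ and $\ell\ge2$.

For $\ell\ge2$ the formula thus fails at exactly $2^\ell-2$ ratios $\gamma\ne1$. It misses two FBs at $\gamma=-1/2$ and one at each of the other ratios, such as $\gamma=1/4$. For $\ell=1$ it fails only at $\gamma=-1/2$.

\section{Effect of magnetic flux on flat bands}
\label{flux}

The case $\Phi_+=0$, $\Phi_-\notin\pi\Z$ is immediate. Since $\mu_1=\mu_2$, only the first alternative in (A) can occur, and Eq.~\eqref{eq:equal} gives
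\begin{equation}
\mathcal D_\ell=5\cdot2^{\ell-1}+1-\big|\{2g_0,2g_1,2g_2\}\cap Z_\ell\big|.
\end{equation}
This completes (I).

From now on $\Phi_+\notin\pi\Z$. According to Eq.~\eqref{eq:V}, $V_n$ triples in each generation, apart from the loss $L_n$ caused by trapped energies. We bound this loss in three steps. First, at most $3\cdot4^s$ classes of triples become trapped after $s$ steps. Second, the curve $E\mapsto m^{(n)}(E)$ satisfies no homogeneous equation of low degree. Third, these two facts limit how often the curve can meet those classes.

\vspace{2mm}
{\it Triples that become trapped ---} We identify triples that differ by a nonzero real factor. Let $\Sigma_s$ be the set of classes that are first trapped after exactly $s\ge1$ applications of $T$. We claim that
\begin{equation}
|\Sigma_s|\le3\cdot4^s.
\label{eq:Sigma}
\end{equation}

Consider $\Sigma_1$, and note that $T_j=0$ if and only if $m_j=0$ or $m_{j+1}+m_{j+2}=0$.
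\begin{itemize}
\item To reach $(0,0,0)$, two entries must already vanish. The classes are $(1,0,0)$ and $(\infty,0,0)$.
\item To reach $(x,\infty,\infty)$, we need $a+m_1=a+m_2=0$. The class is $(-5,1,1)$.
\item To reach $(0,x,-x)$, we need $T_0=0$ and $1/T_1+1/T_2=0$. If $m_0=0$, this sum is $\frac53(1/m_1+1/m_2)$, so $m$ is already trapped. If $m_1=-m_2=y$, the sum is $\frac43[(m_0-y)^{-1}+(m_0+y)^{-1}]$, which forces $m_0=0$ or $\infty$. The only new class is $(\infty,1,-1)$.
\end{itemize}
Including permutations, $|\Sigma_1|\le12$. It remains to show that an untrapped class $y$ has at most four preimages.

If $y=(\infty,y_1,y_2)$, a preimage has the form \eqref{eq:u} with $u_0=0$ and $y_2\varphi(u_1)=y_1\varphi(3-u_1)$. This is a nontrivial equation of degree at most three for $u_1$, unless $y_1=y_2=0$. In that case $\varphi(u_1)=0$, which has two roots.

Now let $y$ be finite. By Eq.~\eqref{eq:special}, it has one preimage containing $\infty$ for each $j$ with $4y_j=y_{j+1}+y_{j+2}$. Let $\kappa_1$ be the number of such $j$. It has $\kappa_2=1$ preimage with $a=0$ if $\sum_jy_j=0$, and $\kappa_2=0$ otherwise. The remaining preimages, normalized to $a=1$, solve
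\begin{equation}
u_j+\frac1{u_j}=\frac{5-\lambda y_j}{2},\qquad u_0+u_1+u_2=3,\qquad\lambda\neq0.
\label{eq:pre}
\end{equation}
Let $C_j(\lambda)$ be the $2\times2$ companion matrix of the quadratic equation for $u_j$, with eigenvalues $u_j^\pm$. Define the polynomial
\[
G(\lambda)=\det\big(C_0\otimes1\otimes1+1\otimes C_1\otimes1+1\otimes1\otimes C_2-3\big)=\prod_{\pm,\pm,\pm}(u_0^\pm+u_1^\pm+u_2^\pm-3).
\]
Distinct solutions with the same $\lambda$ give independent null vectors of this $8\times8$ matrix. The number of solutions of Eq.~\eqref{eq:pre} is therefore at most the number of nonzero roots of $G$, counted with multiplicity.

For imaginary $\lambda$, the right side of the first equation in \eqref{eq:pre} has real part $5/2$. We can thus choose analytic branches with $|u_j^-|<1$ and $u_j^+=-\lambda y_j/2+O(1)$. Each factor of $G$ is $O(|\lambda|)$. The factor with three minus signs is bounded, and so is the factor with three plus signs if $\kappa_2=1$. Hence $\deg G\le7-\kappa_2$.

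At $\lambda=0$ we have $u_j^+=2$ and $u_j^-=1/2$, so exactly the three factors with a single plus sign vanish. The one containing $u_j^+$ has derivative $(y_{j+1}+y_{j+2}-4y_j)/6$. Hence $G$ vanishes at $0$ to order at least $3+\kappa_1$.

None of these three factors vanishes identically. If $y_j\neq0$, the factor containing $u_j^+$ is unbounded. If $y_j=0$, it tends to $-1$ or $-1/2$ as $\lambda\to i\infty$, because $y\neq0$. So $G\not\equiv0$, and it has at most $4-\kappa_1-\kappa_2$ nonzero roots. Thus $y$ has at most four preimages in all, and Eq.~\eqref{eq:Sigma} follows.

\vspace{2mm}
{\it Absence of low-degree relations ---} We show that for $n\ge1$ and every nonzero homogeneous polynomial $\Psi$ in three variables,
\begin{equation}
\deg\Psi<2^n\quad\Longrightarrow\quad\Psi\big(m^{(n)}(E)\big)\not\equiv0.
\label{eq:nonvan}
\end{equation}
This is the step that needs $\sin\Phi_+\neq0$. Put $\beta=b/2a$ and $\tilde\beta=\tilde b/2a$. Expanding the first form of Eq.~\eqref{eq:T} in $\sigma_j/2a=\beta\omega^j+\tilde\beta\omega^{-j}$ gives
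\[
\beta_{n+1}=-\beta_n^2+3\beta_n\tilde\beta_n^2+(\text{terms of degree}\ge4),
\]
and the same equation with $\beta$ and $\tilde\beta$ exchanged. With $\epsilon=1/E$, we start from $\beta_0=-\epsilon e^{i\Phi_+/3}$ and $\tilde\beta_0=-\epsilon e^{-i\Phi_+/3}$. By induction, for $n\ge1$,
\begin{equation}
\beta_n=-\big(\epsilon e^{i\Phi_+/3}\big)^{2^n}\Big[1+3\cdot2^{n-1}e^{-i\Phi_+}\epsilon+O(\epsilon^2)\Big],
\label{eq:beta}
\end{equation}
and $\tilde\beta_n$ is the same expression with $\Phi_+\to-\Phi_+$. Their ratio is
\begin{equation}
\rho(\epsilon)=\tilde\beta_n/\beta_n=\rho(0)\big[1+3i\,2^n\sin\Phi_+\,\epsilon+O(\epsilon^2)\big],
\label{eq:rho}
\end{equation}
which has nonzero derivative at $\epsilon=0$.

Write $\Psi=(2a)^{\deg\Psi}\psi(\beta,\tilde\beta)$, and let $\psi_e$ be the lowest nonzero homogeneous part of $\psi$. Its degree is $e<2^n$. By Eq.~\eqref{eq:rho}, the term $\beta_n^e\psi_e(1,\rho)$ vanishes in $\epsilon$ to order at most $e2^n+e<(e+1)2^n$. All higher parts vanish to order at least $(e+1)2^n$, so they cannot cancel it. This proves Eq.~\eqref{eq:nonvan}.

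The three polynomials $Y_j=q_0q_1q_2\,m_j^{(n)}$ have degree less than $V_n$, and $\beta_n$ is a ratio of linear combinations of them. Equation~\eqref{eq:beta} therefore also gives
\begin{equation}
V_n\ge2^n.
\label{eq:weak}
\end{equation}

\vspace{2mm}
{\it Bound on the loss ---} Let $K\ge1$ and $n$ be integers with $6K4^K<4^n$. Then
\begin{equation}
\sum_{s=0}^K2^{-s}L_{n+s}\le21\sqrt K\,V_n.
\label{eq:key}
\end{equation}
To prove this, regard each class in $\Sigma_s$ as a point of the projective plane, with $(\infty,x,y)$ placed at $[1:0:0]$ and likewise for its permutations. We require a homogeneous polynomial $\Psi$ to vanish to order at least $2^{K-s}$ at every point of $\Sigma_s$, for $1\le s\le K$. By Eq.~\eqref{eq:Sigma}, this imposes at most $\sum_s3\cdot4^s\cdot4^{K-s}=3K4^K$ linear conditions. In degree $d=\lfloor\sqrt{6K}\,2^K\rfloor$ there are $(d+1)(d+2)/2>3K4^K$ coefficients, so a nonzero $\Psi$ exists.

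Since $d<2^n$, Eq.~\eqref{eq:nonvan} shows that $\Psi(Y_0,Y_1,Y_2)$ is a nonzero polynomial in $E$. Its degree is at most $dV_n$. If $\tau(E)=n+s$, the vector $Y(E)$ is nonzero and represents a point of $\Sigma_s$, also when one $m_j$ has a pole. Such an $E$ is a root of multiplicity at least $2^{K-s}$. Counting roots and using $w\le3$, we find
\[
\sum_{s=1}^K2^{-s}(L_{n+s}-L_{n+s-1})\le3\sqrt{6K}\,V_n .
\]
The left side of Eq.~\eqref{eq:key} is at most $2L_n$ plus twice this sum. Also $L_n<3V_n$, because $V_{n+1}>0$. As $6+6\sqrt{6K}\le21\sqrt K$, Eq.~\eqref{eq:key} follows.

For large $k$, take $n=\lceil k/2+\log_2k\rceil$ and $K=k-n$, so that $4^{n-K}\ge k^4>6K$. Keeping only the last term in Eq.~\eqref{eq:key} and using $V_n\le3^{n+1}$ gives $L_k\le95\,k^{3/2}6^{k/2}$. Since $\sqrt6<5/2$,
\begin{equation}
L_k\le C\,(5/2)^k\qquad\text{for all }k,
\label{eq:abs}
\end{equation}
with a constant $C$ that does not depend on the flux.

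\vspace{2mm}
{\it Growth of $V_n$ ---} By Eq.~\eqref{eq:V}, $V_n/3^n$ decreases to the limit $\frac32(1-f)$, where
\begin{equation}
f(\Phi_+)=\sum_{\tau(E)<\infty}w(E)\,3^{-\tau(E)-1}.
\label{eq:f}
\end{equation}
We now prove that $f<1$. Call a generation $k$ \emph{good} if $L_k\le V_k/4$, in which case $V_{k+1}\ge\frac{11}4V_k$. Fix an integer $J\ge1$ with $21\sqrt J\,2^J\le\frac14(\frac{11}4)^J$.

We first find $J$ consecutive good generations. Take a large $K\ge J$, and $n_0$ with $6K4^K<4^{n_0}$. By Eq.~\eqref{eq:weak}, the infimum of $V_k/2^k$ over $k\ge n_0$ is positive. Choose $n\ge n_0$ at which $V_n/2^n$ is at most twice this infimum. Then $V_{n+s}\ge2^{s-1}V_n$ for all $s\ge0$. Each generation $n+s$ that is not good contributes more than $V_n/8$ to the left side of Eq.~\eqref{eq:key}. So at most $168\sqrt K$ of the generations $n,\dots,n+K$ are not good. For $K$ large enough, $J$ consecutive ones are good.

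Next, suppose that $k,\dots,k+J-1$ are good, with $k\ge n_0$. Equation~\eqref{eq:key} gives
\[
L_{k+J}\le21\sqrt J\,2^JV_k\le\tfrac14\big(\tfrac{11}4\big)^JV_k\le\tfrac14V_{k+J}.
\]
So $k+J$ is good, and by induction all later generations are good. Thus $V_k$ is bounded below by a positive multiple of $(11/4)^k$. By Eq.~\eqref{eq:abs}, $L_k/V_k=O((10/11)^k)$ is summable. The product
\[
\lim_{n\to\infty}\frac{V_n}{3^n}=3\prod_{k\ge0}\Big(1-\frac{L_k}{3V_k}\Big)
\]
is therefore positive, which means $f(\Phi_+)<1$.

\vspace{2mm}
{\it Dependence on the flux ---} If $\tau(E)\le K$, then $m^{(0)}(E)$ belongs to one of finitely many classes, namely the permutations of $(0,1,-1)$ and the elements of $\Sigma_1,\dots,\Sigma_K$. The class determines $\tilde b/b=e^{-2i\Phi_+/3}$. Hence only finitely many fluxes per period have an energy with $\tau(E)\le K$. At all other fluxes, Eq.~\eqref{eq:abs} gives $f=O((5/6)^K)$ with an absolute constant.

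It follows that $f$ vanishes outside a countable set, and that it exceeds any $\delta>0$ at only finitely many fluxes per period. Taking $\delta=1/2$ and using $f<1$ at each of those fluxes, we conclude that
\begin{equation}
f_*\equiv\sup_{\Phi_+\notin\pi\Z}f(\Phi_+)<1,\qquad V_\ell\ge\tfrac32(1-f_*)\,3^\ell.
\label{eq:uniform}
\end{equation}
Equations~\eqref{eq:V} and \eqref{eq:abs} also give the rate of convergence,
\begin{equation}
V_\ell-\tfrac32(1-f)\,3^\ell=\sum_{k\ge\ell}3^{\ell-k-1}L_k=O\big((5/2)^\ell\big).
\label{eq:rate}
\end{equation}

The fluxes with $f>0$ are dense. At $E=-2\cos\Phi_+$, the entries of $m^{(0)}$ are $\sin\Phi_+\cot\theta$, where $\theta$ runs over the solutions of $3\theta\equiv\Phi_+\pmod\pi$. A triple proportional to $(\cot\theta)$ with $3\theta\equiv\vartheta$ has $a\propto\cot\vartheta$. For $\vartheta\notin\frac\pi2\Z$, Eq.~\eqref{eq:T} sends $\cot\theta$ to $\cot(2\theta+\pi/2)$, so it doubles $\vartheta-\pi/2$ modulo $\pi$. Let $\Phi_+$ be an odd multiple of $\pi/2^s$ with $s\ge2$. After $s-1$ steps we reach $\vartheta\equiv0$, which is the class $(\infty,1,-1)$. Hence $\tau(E)=s$ and $f\ge3^{-s-1}$. At $\Phi_+=\pi/2$ we have $\tau(0)=0$, so $f\ge1/3$.

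\vspace{2mm}
{\it Return to the periodic lattice ---} It remains to control the FBs that depend on the coupling. We show that for all $\gamma\neq0$ and all $\Phi_-$,
\begin{equation}
\sum_EX_\ell(E)\le\tfrac23V_\ell+3.
\label{eq:X}
\end{equation}
In case (B), $\sum_En_\gamma(E)=V_\ell$ and $n_\gamma-1\le\frac23n_\gamma$. By Eq.~\eqref{eq:equal}, the only other possible contribution is one FB at $E=4\gamma$.

In case (A), the first alternative occurs only at the three energies $E=2g_r$, again by Eq.~\eqref{eq:equal}. For the second, choose $j\neq j'$ with $d_j+d_{j'}\le\frac23V_\ell$. Let $M$ be the real M\"obius map that sends $-g_r$ to $-g_{r+j-j'}$ for each $r$. The energies in question satisfy $\mu_{j'}=M(\mu_j)$. The map $M$ has order three, so it is not a real affine map and does not fix $\infty$. Both $\mu_j$ and $\mu_{j'}$ diverge as $E\to\infty$, so this equation is not an identity. Clearing denominators shows that it has at most $d_j+d_{j'}$ solutions. This proves Eq.~\eqref{eq:X}.

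Equations~\eqref{eq:uniform} and \eqref{eq:X} give $\mathcal D_\ell\ge V_\ell/3-3\ge c\,3^\ell-3$ with $c=(1-f_*)/2$. This completes (II).

To obtain (III), fix both fluxes and $\ell$. By (A) and (B), $X_\ell(E)>0$ requires either $\sum_j\mu_j=0$ or the equality of two $\mu_j$. The first is not an identity because $\sum_j\mu_j\sim-3E$. The second is not an identity because it would make $\rho$ constant, contrary to Eq.~\eqref{eq:rho}. So $E$ lies in a finite set that does not depend on $\gamma$.

At each such $E$, a condition $\mu_j(E)=-g_r$ with $g_r\ne0$ fixes $\gamma$. The only case without such a condition is $\mu_0=\mu_1=\mu_2=0$. By Eq.~\eqref{eq:equal}, it would need $m^{(\ell)}(0)=0$. But $a=0$ at $E=0$, so each decimation step only reverses the sign of the nonzero triple $m^{(0)}(0)$ and relabels it. Thus $X_\ell\equiv0$ for all but finitely many $\gamma$. Outside a countable set of $\gamma$ we have $\mathcal D_\ell=V_\ell$ for all $\ell$, and Eq.~\eqref{eq:rate} gives Eq.~\eqref{eq:asym}.

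Exceptional couplings do occur. For odd $\ell$, $\gamma=1$ and $\Phi_-=\Phi_+$, the same argument gives $\mu_j(0)=-g_{-j}$, so there is a FB at $E=0$. Reference~\cite{pal} found the instance $\ell=1$, $\Phi_\pm=\pi/3$.

\vspace{2mm}
{\it A single gasket in the thermodynamic limit ---} Let $I_n(E)$ count the eigenvalues of $h_n$ up to $E$. Deleting the corners of all generation-$n$ copies inside $h_{n+s}$ decouples those copies, so interlacing gives $|I_{n+s}-3^sI_n|\le3^{s+1}$. Hence $I_n/\mathcal N_n$ converges uniformly, and its jumps converge to those of the limit. The jump of $I_n$ at $E$ differs from $\nu_n(E)$ by at most three. The jumps of the limiting integrated density of states therefore add up to $f(\Phi_+)$. They exhaust it when $\Phi_+\in\pi\Z$. At every other staggered flux, it has a continuous part of weight at least $1-f_*>0$.

\section{Possible experimental realization}
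\label{expt}

The correction to Eq.~\eqref{eq:PS} can be tested with positive couplings and no synthetic flux, in waveguide arrays like those of Refs.~\cite{xie,hanafi}. For $\ell=2$ and $\gamma=t/4$, Eq.~\eqref{eq:zero} predicts nine FBs instead of eight, with the additional one at $E=t$.

Its compact state occupies the three cells around one connecting triangle. In each cell, the amplitudes are given row by row, starting from the corner that touches this triangle:
\[
(4),\qquad(1,1),\qquad(-2,-2,-2),\qquad(-1,0,0,-1),\qquad(0,1,2,1,0).
\]
At every non-corner site, the four neighboring amplitudes add up to the amplitude on that site. At the two far corners they add up to zero. At the first corner the Schr\"odinger equation reads $4t=2t+8\gamma$, which gives $\gamma=t/4$. In the tight-binding description, this input propagates without diffraction exactly at that coupling ratio.

\section{Concluding remark and outlook}
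\label{concl}

We have derived an exact FB count for the SPG lattices, which proves the formula of Ref.~\cite{pal} for equal hoppings and corrects it for unequal hoppings. The near-total flatness of the zero-flux spectrum persists exactly when the cell flux is a multiple of $\pi$. Any other flux, however close to such a value, makes a fraction of the bands disperse that stays above a fixed positive constant as $\ell\to\infty$.

Several questions remain open. We have not evaluated $c$, and our argument would give a very small value. We know only that $1/3\le f_*<1$. The series \eqref{eq:f} characterizes the fluxes with $f>0$, but we have no closed list of them. We also have not shown that the limit in (III) is unchanged at the countably many exceptional couplings, although (II) holds there too. Finally, the same counting method may apply to other finitely ramified cells, such as the Vicsek fractal.

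\end{document}
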